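\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\lb}{\underline{v}}
\newcommand{\ub}{\overline{v}}
\newcommand{\ql}{\underline{q}}
\newcommand{\qh}{\overline{q}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Ratio}{Ratio}

\title{Revenue Maximization from Noisy Conversion Rates:\\ Exact Reductions and Optimal Policies}
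\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Problem definition:} A seller has observed conversion rates at $N$ prices and chooses a random price to maximize the worst-case fraction of optimal revenue. For exact rates, and for general or regular value distributions, Bahamou, Besbes and Mouchtaki reduced the worst case to a one-dimensional search. They also approximated the maximin ratio within $O(1/M)$ by a linear program of size $M$.
\textbf{Methodology/results:} We prove the reduction when the rates are known only up to intervals, and for every class of demand curves that is closed under infima and upward scaling. This includes all $\rho$-concave classes, such as the regular and monotone hazard rate classes. For general and regular distributions we then reduce the maximin problem exactly to finite dimension. With exact rates and regular demand, seven numbers determine an optimal policy, whatever the value of $N$. For every finite $\rho\le1$ we give a linear program with error $O(1/M^2)$, and we show that menus of $M$ prices cannot improve this rate.
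\textbf{Managerial implications:} Confidence intervals can be used directly as data. The resulting guarantee is valid in finite samples and converges to the guarantee under exact rates.
\end{abstract}

\section{Introduction}

A firm that has sold a product at a few prices knows roughly what fraction of its customers bought at each of them, and little else about demand. One way to value such data is to ask what fraction of the optimal revenue can be guaranteed against every demand curve that fits them. The best guarantee that a random price can achieve is the \emph{maximin ratio}.

\citet{BBM} made this quantity computable for any number of observed prices. Their main theorem assumes that the rates are exact and that the value distribution is either arbitrary or regular. It states that the worst case of any policy can be found within a family of distributions indexed by the optimal price. Their second theorem turns this into a linear program with $M$ grid points and error $O(1/M)$.

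Three questions remain. First, measured rates are never exact, and that paper treats noise only numerically. Second, the proof rests on formulas specific to two classes, which leaves out the monotone hazard rate (MHR) class among others. Third, the linear program approximates an optimal policy without describing it. We address all three.

\subsection{Main Contributions}

\noindent\textbf{A reduction for interval data and general shape constraints.}
Theorem~\ref{thm:red} proves the one-dimensional reduction when each rate is known only to lie in an interval. It asks only that the class of demand curves be closed under two operations. The conclusion is also stronger: every feasible curve is dominated, price by price, by a single member of the family, both in revenue ratio and in regret.

\medskip\noindent\textbf{Exact optimal policies.}
For the two classes of \citet{BBM}, and with interval data, we remove the discretization. For general distributions the maximin problem is an explicit convex program with $2N+3$ variables (Theorem~\ref{thm:gen}). For regular distributions there is an optimal policy with atoms at $O(N)$ explicit prices and a density on $O(N)$ intervals. The density is the unique solution of a linear equation (Theorem~\ref{thm:reg}). With exact rates, this policy uses the best observed price and at most one interval on each side of it, and seven numbers determine it.

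\medskip\noindent\textbf{A faster approximation.}
For every $\rho$-concave class with $-\infty<\rho\le1$ and every information set, we give a linear program of size $M$ with error $O(1/M^2)$ (Theorem~\ref{thm:lp}). Its solution is a finite menu whenever the data bound the optimal price by a price known to sell. Theorem~\ref{thm:lower} gives such an instance on which every menu of $M$ prices loses $\Omega(1/M^2)$.

\medskip\noindent\textbf{Sampling noise.}
With $T$ purchase decisions per price, the policy computed from confidence intervals is within $O(T^{-1/2})$ of the benchmark with exact rates, with high probability (Proposition~\ref{prop:noise}).

\subsection{Literature Review}

Robust pricing with support information goes back to \citet{BS} and \citet{EM}. The latter also treat observed conversion rates for discrete values without shape constraints. \citet{Wang} gives linear programs for a fixed menu under lower bounds on quantiles, again without shape constraints. That paper also solves the cases of support information and of one quantile. Densities proportional to $1/p$, which reappear in Theorem~\ref{thm:gen}, are familiar from this literature.

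\citet{ABB} introduced the reduction to one dimension for a single observed price. They cover $\alpha$-strongly regular distributions, allow an interval for the one rate, and obtain error $O(1/\sqrt M)$. \citet{BBM} is the closest work. Our worst-case curves are the interval versions of theirs, and our scaling argument replaces a monotonicity lemma that they prove by explicit computation.

We know two further papers only through the accounts of others. According to \citet{BBM}, a 2024 paper by Daei and coauthors finds the optimal deterministic second experiment for regular demand. According to \citet{CCC}, \citet{Ge} characterize worst-case $\alpha$-regular demand from a few price--purchase observations. We therefore claim no novelty for the $\alpha$-regular envelopes with exact rates. \citet{CCC} use those envelopes in a supply chain model, \citet{Chan} estimate shape-constrained distributions from noisy quantiles, and \citet{TTW} prove a worst-case reduction for a different pricing model.

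The proof of Theorem~\ref{thm:reg} draws on a classical idea. In a game on the square whose kernel is convex on each side of the diagonal, optimal strategies tend to equalize on intervals; see \citet{Karlin}. Our task is to find coordinates in which the pricing game has this form and to handle its discontinuities.

\section{Problem Formulation}

We identify a value distribution on $[\lb,\ub]$, where $0\le\lb<\ub<\infty$, with its demand curve $D(p)=\mathbb P(v\ge p)$. Thus $D$ is non-increasing and left-continuous, and $D(\lb)=1$. Let $\Rev(p|D)=pD(p)$ and $\opt(D)=\max_p\Rev(p|D)$.

An information set $\Ii$ consists of \emph{data prices} $\lb=p_0<p_1<\dots<p_{N+1}=\ub$ and intervals $[\ql_i,\qh_i]\subset[0,1]$, with $\ql_0=\qh_0=1$. The data are \emph{exact} if $\ql_i=\qh_i=q_i$ for all $i$. The model of \citet{BBM} has exact data with $q_{N+1}=0$. For a class $\Cc$ of demand curves, the feasible curves are
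\[
\Cc(\Ii)=\{D\in\Cc:\ \ql_i\le D(p_i)\le\qh_i\text{ for all }i\}.
\]
We assume that $\Cc(\Ii)\neq\emptyset$ and that $R_0=\max_ip_i\ql_i$ is positive, and we fix an index $k$ attaining this maximum.

\medskip\noindent\textbf{Mechanisms and performance.}
A mechanism is a probability measure $\Psi$ on $[\lb,\ub]$. Its ratio against $D$ and the maximin ratio are
\[
\Ratio(\Psi,D)=\frac{\int\Rev(p|D)\,d\Psi(p)}{\opt(D)},\qquad
V=\sup_\Psi\inf_{D\in\Cc(\Ii)}\Ratio(\Psi,D).
\]
The inner infimum is Nature's problem.

\medskip\noindent\textbf{Distribution classes.}
We impose two closure properties.

\begin{assumption}\label{as}
The pointwise infimum of any non-empty subfamily of $\Cc$ belongs to $\Cc$. If $D\in\Cc$ and $c\ge1$, then $\min\{1,cD\}\in\Cc$.
\end{assumption}

The class $\Gg$ of all demand curves satisfies Assumption~\ref{as}. For $\rho\in\mathbb R$, let $\phi(q)=(1-q^\rho)/\rho$, read as $-\ln q$ when $\rho=0$. The \emph{$\rho$-concave} class $\Cc_\rho$ consists of the curves for which $\phi(D)$ is convex on $\{D>0\}$. The regular class is $\Ff=\Cc_{-1}$, the MHR class is $\Cc_0$, and the $\alpha$-strongly regular class is $\Cc_{\alpha-1}$ \citep[see][]{Ewerhart}. The class $\Cc_1$ describes concave demand.

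Every $\Cc_\rho$ satisfies Assumption~\ref{as}, because suprema of convex functions are convex and
\[
\phi(\min\{1,cD\})=\max\{0,\ c^\rho\phi(D)+\phi(c)\}.
\]
The same argument applies to increasing generalized failure rates \citep{Lariviere}, for which $-\ln D$ is convex in $\ln p$. Non-empty intersections of such classes also satisfy the assumption.

\section{Reduction of Nature's Problem}\label{sec:red}

We first prove the reduction for an abstract class. We then describe the worst-case curves when $\Cc=\Cc_\rho$.

\subsection{Candidate Worst Cases and Main Characterization}

Let $U(r)=\sup\{D(r):D\in\Cc(\Ii)\}$ and $\xi(r)=rU(r)$. When $\xi(r)>0$, define
\[
D_r=\inf\{D\in\Cc:\ D(r)\ge U(r),\ D(p_i)\ge\ql_i\text{ for all }i\},\qquad K(p,r)=\frac{pD_r(p)}{\xi(r)}.
\]
For a finite measure $\mu$, put $P_\mu(r)=\int K(p,r)\,d\mu(p)$. Let $\Ss$ be the set of prices that are optimal for some feasible curve.

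\begin{theorem}[Reduction]\label{thm:red}
Let $\Cc$ satisfy Assumption~\ref{as}.
\begin{enumerate}
\item[(i)] If $\xi(r)>0$, then $D_r\in\Cc(\Ii)$ and $D_r(r)=U(r)$. Moreover, for every $p$,
\[
K(p,r)=\min\Big\{\frac{\Rev(p|D)}{\Rev(r|D)}:\ D\in\Cc(\Ii),\ D(r)>0\Big\}.
\]
\item[(ii)] If $r$ is optimal for $D\in\Cc(\Ii)$, then $r$ is optimal for $D_r$. Every price has a weakly smaller ratio and a weakly larger regret under $D_r$ than under $D$.
\item[(iii)] For every mechanism $\Psi$,
\[
\inf_{D\in\Cc(\Ii)}\Ratio(\Psi,D)=\inf_{r\in\Ss}\Ratio(\Psi,D_r)=\inf_{r:\,\xi(r)>0}P_\Psi(r).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $D\in\Cc(\Ii)$ with $D(r)>0$, and put $c=U(r)/D(r)\ge1$. The curve $\min\{1,cD\}$ belongs to the family that defines $D_r$. Hence $D_r$ lies in $\Cc$, meets the lower bounds, equals $U(r)$ at $r$, and satisfies
\begin{equation}\label{eq:key}
D_r\le cD .
\end{equation}
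In particular $D_r(p_i)\le c\,\qh_i$. We can choose $D$ with $c$ arbitrarily close to $1$, so $D_r$ also meets the upper bounds. Multiplying \eqref{eq:key} by $p/\xi(r)$ completes the proof of (i).

If $r$ is optimal for $D$, then $pD_r(p)\le c\opt(D)=\xi(r)$ for all $p$. So $r$ is optimal for $D_r$, and $\opt(D_r)=c\opt(D)$. By \eqref{eq:key}, the ratio of $p$ does not increase when $D$ is replaced by $D_r$, and
\[
\opt(D_r)-pD_r(p)\ge c\,\big(\opt(D)-pD(p)\big)\ge\opt(D)-pD(p).
\]
This proves (ii) and the first equality in (iii). The second follows from $P_\Psi(r)\ge\Ratio(\Psi,D_r)$, which holds with equality on $\Ss$.
\end{proof}

For exact data and $\Cc\in\{\Gg,\Ff\}$, the first equality in (iii) is the reduction of \citet[Theorem 1]{BBM}. Because (ii) holds price by price, the same family is also worst for a risk-averse evaluation of the random price.

We record some consequences. Applying (i) at a price $a$ to the feasible curve $D_r$ gives
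\begin{equation}\label{eq:dom}
K(p,a)\le\frac{\xi(r)}{aD_r(a)}K(p,r)\quad\text{if }aD_r(a)>0,
\qquad\text{so}\qquad aK(p,a)\le rK(p,r)\quad\text{if }0<a\le r.
\end{equation}

Let $X=[x_0,x_1]$ be the smallest closed interval containing $\{r:\xi(r)\ge R_0\}$. Then $x_0\ge R_0$ and $\Ss\subset X$, and $U\ge R_0/x_1$ on $[x_0,x_1)$. A price outside $X$ earns less than $p_k$ under every feasible curve. Both players can therefore be confined to $X$.

Each $K(\cdot,r)$ is bounded and upper semicontinuous, so an optimal mechanism exists by weak compactness. Dividing it by $V$ gives
\begin{equation}\label{eq:cover}
1/V=\min\{\mu(X):\ \mu\ge0\text{ on }X,\ \ P_\mu(r)\ge1\text{ for all }r\in X\}.
\end{equation}
Here and below, a constraint at a point with $U(r)=0$ is omitted.

\subsection{Shape of the Worst-case Curves}

Let $\Cc=\Cc_\rho$. Let $b$ be the largest data price with $\ql_i>0$, and put $h_i=\phi(\ql_i)$ whenever $\ql_i>0$. Let $H$ be the lower convex hull of the points $(p_i,h_i)$ on $[\lb,b]$. Write $u=\phi(U)$ and $z_r=\phi(D_r)$.

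By the definition of $D_r$, the function $z_r$ is the lower convex hull of these points together with $(r,u(r))$, and $D_r=0$ beyond $\max\{b,r\}$. The next lemma describes how this hull moves with $r$. We call the intervals $(p_i,p_{i+1})$ \emph{segments}.

\begin{lemma}[Pieces]\label{lem:pieces}
There is an explicit set $\Bb\subset X$ of at most $4N+5$ breakpoints, containing $x_0$, $x_1$ and the data prices in $X$, with the following property. On each \emph{piece} $J=(x,y)$ between consecutive breakpoints, $u$ equals an affine function $\ell$, and $J$ has one of three types.
\begin{enumerate}
\item[(A)] We have $y\le b$, and there are a data price $w\in[y,b]$ and a constant $\Delta\ge0$ such that, for $r\in J$, $z_r=\ell$ on $[x,r]$ and
\begin{equation}\label{eq:chord}
z_r(p)=\ell(p)+\Delta\,\frac{p-r}{w-r}\qquad\text{for $p$ between $r$ and $w$.}
\end{equation}
The value $D_r(p)$ does not depend on $r\in J$ as long as $p$ is not strictly between $r$ and $w$.
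\item[(B)] The same holds with a data price $w\le x$ and with $z_r=\ell$ on $[r,y]$.
\item[(C)] We have $x\ge b$, and $D_r(p)=\widehat D(p)\ind\{p\le r\}$ for a fixed function $\widehat D$ with $\phi(\widehat D)=\ell$ on $[x,y)$.
\end{enumerate}
If $\Delta>0$ and $w\in[x,y]$, then $w=y=b$. A piece that ends at $b$ has type A with $w=b$. The functions $K(p,\cdot)$ are locally Lipschitz on $X\cap[x_0,b)$, uniformly in $p$.

With exact data, $w$ is an endpoint of the segment containing $J$. Apart from $x_0$ and $x_1$, each segment then contains at most one breakpoint, at which type A is followed by type B.
\end{lemma}

\section{Optimal Policies and the Value of Information}\label{sec:exact}

We now solve \eqref{eq:cover} without a grid for the general and regular classes. If $\mu$ is a solution, then $\mu/\mu(X)$ is a maximin mechanism.

\subsection{General Distributions}

Let $U_i=\min_{j\le i}\qh_j$, $L_i=\max_{j\ge i}\ql_j$ and $d_{ij}=\max\{L_j,U_i\ind\{j\le i\}\}$. Put $\gamma_i=U_i/(U_i-L_{i+1})$ if $U_i>L_{i+1}$, and $\gamma_i=0$ otherwise.

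\begin{theorem}[General class]\label{thm:gen}
For $\Cc=\Gg$, $1/V$ is the value of the convex program
\begin{align*}
\min\quad&\sum_{j=0}^{N+1}m_j+\sum_{j=0}^N\gamma_j\ln\frac{p_{j+1}}{a_j}\\
\text{s.t.}\quad&\sum_{j=0}^{N+1}m_jp_jd_{ij}+\sum_{j=0}^N\gamma_j(p_{j+1}-a_j)d_{i,j+1}\ge a_iU_i,\qquad i=0,\dots,N+1.
\end{align*}
The variables are $m_j\ge0$ and $a_j\in[p_j,p_{j+1}]$, with $a_j=p_{j+1}$ when $\gamma_j=0$, and we set $a_{N+1}=\ub$. An optimal solution gives a maximin mechanism with an atom $Vm_j$ at $p_j$ and density $V\gamma_j/p$ on $(a_j,p_{j+1})$.
\end{theorem}

\subsection{Regular Distributions}

On a piece where $\xi$ is strictly monotone, we may use $\xi(r)$ in place of $r$ as Nature's coordinate. Write $K_{\xi\xi}(p,r)$ for the second derivative of $K(p,\cdot)$ in this coordinate, at $r\ne p$. For the regular class and a piece of type A or B, it is given by explicit rational functions.

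\begin{theorem}[Regular class]\label{thm:reg}
For $\Cc=\Ff$, problem \eqref{eq:cover} has a solution $\mu$ with the following properties.
\begin{enumerate}
\item[(i)] All atoms of $\mu$ lie in $\Bb$. Within each piece $J$, the measure $\mu$ is concentrated on a possibly empty open interval $I_J$. On $I_J$ we have $P_\mu=1$, and $\mu$ has a continuous positive density $\psi$. In type C, $\psi=\xi'/\xi$. In types A and B,
\begin{equation}\label{eq:fred}
\psi(r)=\frac{|w-r|\,\xi'(r)^2}{\Delta\,U(r)}\int K_{\xi\xi}(p,r)\,d\mu(p).
\end{equation}
\item[(ii)] No other finite measure has the same weights on $\Bb$, is otherwise concentrated on the intervals $I_J$, and satisfies $P=1$ on these intervals. Thus $O(N)$ weights and endpoints determine $\mu$.
\item[(iii)] With exact data, the support of $\mu$ lies in $[p_{k-1},p_{k+1}]$. It consists of at most the point $p_k$ and one closed interval on each side of $p_k$. There are at most three atoms, and three weights and four endpoints determine $\mu$.
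\end{enumerate}
\end{theorem}

In (iii), one side is absent if $k\in\{0,N+1\}$. By the theorem, $1/V$ is the least total mass of a feasible measure in a finite-dimensional family.

The proof rests on two convexity properties. Away from the diagonal and the data prices, $K$ is convex in the seller's coordinate $1/p$. On the pieces that matter, it is also convex in Nature's coordinate $\xi(r)$. The first property removes mass from wherever the constraint is slack. The second rules out atoms and gaps inside a piece.

\section{Near-optimal Policies}\label{sec:lp}

Theorem~\ref{thm:red} alone gives a first-order approximation for every class. It needs no breakpoints, and its constant is explicit.

\begin{proposition}\label{prop:first}
Let $\Cc$ satisfy Assumption~\ref{as}. Restrict both players of the game $K$ to the grid $x_0(x_1/x_0)^{j/M}$, $j=0,\dots,M$. Any optimal strategy of the seller in this finite game has worst-case ratio at least $(R_0/\ub)^{2/M}\,V$.
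\end{proposition}

For $\rho$-concave demand we can square the error. Fix $n\ge2$. In each piece $(x,y)$ of type A or B, take the nodes $y-(y-x)(j/n)^2$ for $j=0,\dots,n$. In each piece of type C, take $n+1$ equally spaced nodes, including the endpoints. A \emph{cell} is an open interval between consecutive nodes.

The seller may mix atoms at the nodes and, on each cell of type C, the density proportional to $1/\xi(p)$. Over such mixtures $\Psi$, consider the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
\lambda_n=\max\ \lambda\quad\text{s.t.}\quad&P_\Psi(a)\ge\lambda&&\text{for every node }a,\\
&P_\Psi(a+)\ge\lambda,\ \ P_\Psi(a'-)\ge\lambda&&\text{for every cell $(a,a')$ of type C.}
\end{aligned}
\end{equation}
It has $M=O(|\Bb|n)$ variables and constraints.

\begin{theorem}[Second-order approximation]\label{thm:lp}
Let $\Cc=\Cc_\rho$ with $-\infty<\rho\le1$, and let $\Psi_n$ solve \eqref{eq:lp}. There is a constant $C$, depending only on $\Ii$ and $\rho$, such that
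\[
\lambda_n-\frac C{n^2}\ \le\ \inf_{D\in\Cc(\Ii)}\Ratio(\Psi_n,D)\ \le\ V\ \le\ \lambda_n+\frac C{n^2}.
\]
\end{theorem}

If $x_1\le b$, there are no pieces of type C, and $\Psi_n$ is a finite menu. Otherwise the densities cannot in general be avoided: with support information alone, the best menu of $M$ prices already loses order $1/M$ \citep{Wang}. Even when $x_1<b$, no choice of menus improves the exponent $2$.

\begin{theorem}[Lower bound for finite menus]\label{thm:lower}
Let $\Cc=\Ff$ and $[\lb,\ub]=[1,400]$, with exact rates $1/1001$, $1/2001$ and $0$ at the prices $200$, $300$ and $400$. Then $x_1<b$. There is $c>0$ such that, for every $M\ge1$, every mechanism supported on at most $M$ prices has worst-case ratio at most $V-c/M^2$.
\end{theorem}

\section{Conversion Rates Estimated from Samples}\label{sec:noise}

Let the true curve lie in $\Cc$ and have rates $q_1\ge\dots\ge q_N>0$ and $q_{N+1}=0$. Let $\Ii$ be the corresponding exact information set, with maximin ratio $V$.

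The seller observes $T$ independent purchase decisions at each of $p_1,\dots,p_N$. She forms an information set $\widetilde\Ii$ from the empirical rates plus or minus $\varepsilon=\sqrt{\ln(2N/\delta)/(2T)}$, truncated to $[0,1]$. She keeps the known values at $p_0$ and $p_{N+1}$. Let $\widetilde\Psi$ and $\widetilde V$ be a maximin mechanism and the maximin ratio for $\widetilde\Ii$.

\begin{proposition}\label{prop:noise}
Let $\Cc=\Gg$, or $\Cc=\Cc_\rho$ with $\rho\le0$, and suppose that $4\varepsilon\le q_N$. There is a constant $C$, depending only on $\Ii$ and $\Cc$, such that with probability at least $1-\delta$,
\[
\inf_{D\in\Cc(\Ii)}\Ratio(\widetilde\Psi,D)\ \ge\ \widetilde V\ \ge\ V-C\varepsilon .
\]
\end{proposition}

The certificate $\widetilde V$ depends only on the observations. The empirical rates need not be monotone or regular, so no projection step is required.

\section{Conclusion}

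The one-dimensional reduction follows from two closure properties of the demand class, and it survives interval uncertainty in the rates. For general and regular demand it leads to an exact finite-dimensional description of an optimal policy. For all $\rho$-concave classes with $-\infty<\rho\le1$ it leads to a second-order approximation.

Two questions remain open. We have not extended Theorem~\ref{thm:reg} to MHR demand, where the revenue along a piece of $D_r$ need not be convex in $1/p$. We also give no running-time bound for optimizing over the parameters in Theorem~\ref{thm:reg}. For regular demand, the best computational guarantee proved here is that of Theorem~\ref{thm:lp}.

\begin{thebibliography}{99}
\bibitem[Allouah et al.(2023)]{ABB} Allouah, A., Bahamou, A. and Besbes, O. (2023). Optimal pricing with a single point. \emph{Management Science}; arXiv:2103.05611.
\bibitem[Bahamou et al.(2024)]{BBM} Bahamou, A., Besbes, O. and Mouchtaki, O. (2024). Fast revenue maximization. arXiv:2407.07316, revised May 2026.
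\bibitem[Bergemann and Schlag(2008)]{BS} Bergemann, D. and Schlag, K. (2008). Pricing without priors. \emph{Journal of the European Economic Association} 6.
\bibitem[Chan et al.(2026)]{Chan} Chan, T. C. Y., Chen, N., Fernandes, C. and Maaz, M. (2026). Estimating distributions with failure rate properties from noisy quantile data. arXiv:2607.13212.
\bibitem[Chen et al.(2026)]{CCC} Chen, Z., Cao, Y. and Chen, C. (2026). Learning from historical transactions: Robust supplier pricing and stocking with sparse data. arXiv:2607.22027.
\bibitem[Eren and Maglaras(2010)]{EM} Eren, S. and Maglaras, C. (2010). Monopoly pricing with limited demand information. \emph{Journal of Revenue and Pricing Management} 9.
\bibitem[Ewerhart(2013)]{Ewerhart} Ewerhart, C. (2013). Regular type distributions in mechanism design and $\rho$-concavity. \emph{Economic Theory} 53.
\bibitem[Ge et al.(2025)]{Ge} Ge, He, Wang and Wang (2025). As cited in Chen et al. (2026).
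\bibitem[Karlin(1959)]{Karlin} Karlin, S. (1959). \emph{Mathematical Methods and Theory in Games, Programming, and Economics}, Vol.~II. Addison-Wesley.
\bibitem[Lariviere(2006)]{Lariviere} Lariviere, M. (2006). A note on probability distributions with increasing generalized failure rates. \emph{Operations Research} 54.
\bibitem[Tang et al.(2026)]{TTW} Tang, Z. G., Tao, Y. and Wang, S. (2026). Pricing with an informed buyer. arXiv:2602.18038.
\bibitem[Wang(2023)]{Wang} Wang, S. (2023). The power of simple menus in robust selling mechanisms. arXiv:2310.17392.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:red}}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
\emph{Step 1: the upper envelope.}
Let $r$ lie in a segment, with $U(r)>0$. For $\ql_j>0$ and $p_i$ strictly between $r$ and $p_j$, let $\ell_{ij}$ be the line through $(p_i,\phi(\qh_i))$ and $(p_j,h_j)$.

For $s\ge0$ in the range of $\phi$, the hull of the points $(p_j,h_j)$ and $(r,s)$ defines a curve in $\Cc_\rho$ that meets the lower bounds. Since $\Cc(\Ii)\ne\emptyset$, we have $H(p_i)\ge\phi(\qh_i)$ for $p_i\le b$. So the curve meets the upper bounds exactly when no chord from $(r,s)$ to a point $(p_j,h_j)$ passes below a point $(p_i,\phi(\qh_i))$. The least such $s$ is $u(r)$, hence
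\begin{equation}\label{eq:env}
u(r)=\max\Big\{0,\ \max_{i,j}\ell_{ij}(r)\Big\}.
\end{equation}

Fix $p_i<r$. Among the lines $\ell_{ij}$ with $j<i$, the steepest is the highest at $r$. It lies weakly below every point $(p_j,h_j)$ with $j<i$. It also lies weakly below the remaining points, by the convexity of $H$ and $H(p_i)\ge\phi(\qh_i)$. It therefore supports $H$ at a data price to the left of the segment. The zero line does so too, at $p_0$.

Of two such supporting lines, the steeper is weakly higher on the whole segment. One line $\ell^-$ thus dominates all of them there. By symmetry, one line $\ell^+$ dominates the lines with $p_i>r$, if there are any, and it supports $H$ to the right of the segment. So $u=\max\{\ell^-,\ell^+\}$ on the segment, and $\ell^+$ is at least as steep as $\ell^-$. If $b$ does not exceed the right end of the segment, then $\ell^+$ is absent.

\emph{Step 2: the pivots.}
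For $\lb<r<b$, let $w^+(r)$ be the nearest data price $p_j>r$ with $\ql_j>0$ that minimizes $(h_j-u(r))/(p_j-r)$. Then $z_r$ follows the corresponding chord up to $w^+(r)$ and equals $H$ from there on. Define $w^-(r)$ symmetrically on the left.

We claim that $w^+$ is non-decreasing. Otherwise there are $r<r'$ with $r'<w'<w$, where $w=w^+(r)$ and $w'=w^+(r')$. Let $\Lambda$ and $\Lambda'$ be the lines through the two chords. Then $\Lambda'(r')=u(r')\le z_r(r')=\Lambda(r')$. Also $\Lambda'(w')>\Lambda(w')$, because $w$ is the nearest minimizer for $r$. Hence $\Lambda'(w)>\Lambda(w)$, which contradicts the minimality of the slope of $\Lambda'$. The same argument applies to $w^-$, so each of $w^\pm$ has at most $N$ jumps.

Let $\Bb$ consist of $x_0$, $x_1$ and the following points of $X$: the data prices, the isolated crossings of $\ell^-$ and $\ell^+$, and the jumps of $w^\pm$. There are at most $2+(N+2)+(N+1)+2N$ of them.

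On a piece where $u=\ell^-$, the hull $z_r$ follows $H$ up to the contact point of $\ell^-$ and then follows $\ell^-$ up to $r$. If $r>b$, this is type C. If $r<b$, it is type A, with $w=w^+$ and $\Delta=H(w)-\ell^-(w)\ge0$. The case $u=\ell^+$ gives type B. With exact data, $z_r$ passes through the data points, so $w^\pm(r)$ are the ends of the segment.

\emph{Step 3: regularity.}
For every feasible $D$, the function $\phi(D)$ is convex and non-decreasing on $[\lb,b]$, with values in $[0,H(b)]$. Therefore
\begin{equation}\label{eq:slope}
\text{the right slope of $\phi(D)$ at $p<b$ lies in }\big[0,\,H(b)/(b-p)\big].
\end{equation}
The chord \eqref{eq:chord} has slope $\ell'+\Delta/(w-r)$. By \eqref{eq:slope}, $\Delta=0$ if $w$ is an endpoint of $J$ other than $b$. Also by \eqref{eq:slope}, the functions $\ln D$ are equi-Lipschitz on compact subsets of $[\lb,b)$. Theorem~\ref{thm:red}(i) then gives the Lipschitz property of $K$.
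\end{proof}

\section{Proofs for Section~\ref{sec:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Here $U=U_i$ on $[p_i,p_{i+1})$, and $D_r(p)=\max\{L_{j+1},U(r)\ind\{p\le r\}\}$ for $p\in(p_j,p_{j+1}]$. We use this formula also when $\xi(r)=0$. By Theorem~\ref{thm:red}, $1/V$ is the least mass of a measure $\mu$ on $[\lb,\ub]$ with $\int pD_r\,d\mu\ge\xi(r)$ for all $r$.

Put $A_i=\int pD_{p_i}\,d\mu$. The constraint at $\ub$ is $A_{N+1}\ge\ub\,U_{N+1}$, and the others read
\begin{equation}\label{eq:gen}
A_i+(U_i-L_{i+1})\int_{(p_i,r]}p\,d\mu\ \ge\ rU_i,\qquad r\in[p_i,p_{i+1}).
\end{equation}
Consider the measure with atoms $m_j$ at $p_j$ and densities $\gamma_j/p$ on $(a_j,p_{j+1})$. Its mass is the objective of the program, and $A_i$ is the left side of the $i$-th constraint. That constraint implies \eqref{eq:gen}. So the value of the program is at least $1/V$.

Conversely, let $\mu$ be feasible. If $\gamma_i>0$, set $a_i=\min\{A_i/U_i,p_{i+1}\}$, which is at least $p_i$ by \eqref{eq:gen}. If $\gamma_i=0$, set $a_i=p_{i+1}$. In both cases $A_i\ge a_iU_i$, and $\int_{(p_i,r]}p\,d\mu\ge\gamma_i(r-a_i)^+$ on the segment.

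On the segment, replace the measure $p\,d\mu$ by the density $\gamma_i$ on $(a_i,p_{i+1})$, and put its remaining mass at $p_{i+1}$. This shifts $p\,d\mu$ to the right, so it does not increase the mass of $\mu$. It changes none of the numbers $A_j$, because each $D_{p_j}$ is constant on $(p_i,p_{i+1}]$. Doing so in every segment gives a feasible point of the program whose objective is at most the mass of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We add $1$ to $\phi$, so that $z_r=1/D_r$. On a piece, write $1/U(r)=\ell(r)=\alpha+\beta r$.

The solutions of \eqref{eq:cover} form a weakly compact set. Keep those that maximize the upper semicontinuous functional $\mu(\{p_k\})$. Among them, choose $\mu$ to maximize $\int p^{-2}d\mu$. Write $P=P_\mu$.

\medskip\emph{Step 1: spreading.}
Let $(s,s')\subset X$ contain no data price. To \emph{spread} a part of $\mu$ in $(s,s')$ is to move it to $s$ and $s'$, keeping its mass and its integral of $1/p$.

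If $r\notin(s,s')$, then either $1/D_r$ is affine on $[s,s']$ or $D_r=0$ on $(s,s']$. In the first case $1/(pD_r(p))$ is a positive affine function of $1/p$. In both cases $pD_r(p)$ is convex in $1/p$ on $[s,s']$, so spreading does not lower $P(r)$. It does not lower $\mu(\{p_k\})$ either, and it strictly raises $\int p^{-2}d\mu$.

By the choice of $\mu$, every spreading of positive mass must therefore violate a constraint inside $(s,s')$. Spreading a small fraction of $\mu$ shows that
\begin{equation}\label{eq:slack}
\inf_{(s,s')}P>1\quad\Longrightarrow\quad\mu((s,s'))=0 .
\end{equation}

On each piece, $\xi(r)=r/\ell(r)$ is constant or strictly monotone. Call a piece \emph{active} if it has type C and $\xi$ increases, or if it has type A or B, $\Delta>0$, and $\xi$ increases toward $w$.

Let $J$ be inactive and $r\in J$. Then some endpoint $a$ of $J$ satisfies $aD_r(a)\ge\xi(r)$. Indeed, if $\Delta=0$, then $z_r=\ell$ on all of $[x,y]$ and the revenue is monotone there. Otherwise take $a=x$ in types A and C, and $a=y$ in type B. By \eqref{eq:dom}, the constraints at the endpoints imply all those in $J$. Hence $\mu(J)=0$.

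\medskip\emph{Step 2: active pieces of type C.}
Here $P=W/\xi$, where $W(r)=\int_{p\le r}p\widehat D(p)\,d\mu$ is non-decreasing. Suppose that $\mu$ has an atom at $r_0\in J$. Then $W(r_0)>W(r_0-)\ge\xi(r_0)$, so we can choose $s<r_0<s'$ in $J$ with $\inf_{[r_0,s')}P>1$. Spread a small part of the atom. This keeps $P\ge1$ on $[r_0,s')$. It does not lower $P$ on $(s,r_0)$, where $K(r_0,\cdot)=0$. This contradicts Step 1, so $W$ is continuous on $J$.

By \eqref{eq:slack}, $W$ is constant on each component of $\{W>\xi\}$. Since $\xi$ is strictly increasing, no component can begin inside $J$. Thus, for some $a\in[x,y]$, $\mu$ vanishes on $(x,a)$ and $W=\xi$ on $(a,y)$. There $\xi\,d\mu=d\xi$, as claimed.

\medskip\emph{Step 3: the kernel on active pieces of type A or B.}
Use $\xi$ as the coordinate on $J$. Here $\alpha\ne0$ and $r=\alpha\xi/(1-\beta\xi)$. If $p$ is not strictly between $r$ and $w$, then $K(p,r)=c(p)/\xi$, where $c(p)\ge0$ is positive for $p\le b$. Otherwise \eqref{eq:chord} gives
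\[
f:=\frac1{K(p,r)}=\frac{\ell(p)+\Delta}{p}\,\xi-\frac{\Delta(w-p)}p\cdot\frac{\xi}{w-r}.
\]
Since $w-r=(w-\ell(w)\xi)/(1-\beta\xi)$ and $w-\ell(w)\xi=\alpha(w-r)/\ell(r)$, we find
\[
\frac{d^2}{d\xi^2}\,\frac{\xi}{w-r}=\frac{2\alpha w}{(w-\ell(w)\xi)^3}=\frac{2w\,\ell(r)^3}{\alpha^2(w-r)^3}.
\]
The numbers $w-p$ and $w-r$ have the same sign, so $f_{\xi\xi}<0$ if $w>0$. If $w=0$, then $\alpha+\Delta=1$, $f_{\xi\xi}=0$ and $f_\xi=\ell(p)/(\alpha p)$. From $K_{\xi\xi}=2f_\xi^2/f^3-f_{\xi\xi}/f^2$ we conclude that, for each $r$,
\begin{equation}\label{eq:pos}
K_{\xi\xi}(p,r)\ge0,\quad\text{with strict inequality for all $p\le b$, $p\neq r$, except at most one.}
\end{equation}

For $p\in J$, comparing the two formulas for $K$ shows that $K_\xi(p,\cdot)$ jumps down at $r=p$ by
\[
\kappa(p)=\frac{\Delta}{\ell(p)\,|w-p|\,|\xi'(p)|}>0 .
\]
For $r$ in a compact subset of $J$, the derivatives of $K$ are bounded uniformly in $p\in X$. By Fubini's theorem, every finite signed measure $\omega$ on $X$ therefore satisfies
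\begin{equation}\label{eq:second}
P_\omega''=h_\omega\,d\xi-\kappa\,\omega\quad\text{on }J,\qquad h_\omega(r)=\int K_{\xi\xi}(p,r)\,d\omega(p),
\end{equation}
as distributions in the variable $\xi$. If $\omega$ has no atom in $J$, then $h_\omega$ is continuous on $J$.

Call $J$ \emph{singular} if $w=y=b$. If $J$ is not singular, then $w\notin[x,y]$ by Lemma~\ref{lem:pieces}. In that case $K_{\xi\xi}$, $h_\omega$, $\kappa$ and \eqref{eq:pos} extend to the endpoints of $J$ by one-sided limits.

\medskip\emph{Step 4: proof of (i).}
Let $J$ be as in Step 3. By continuity and \eqref{eq:slack}, $P=1$ on the support of $\mu$ in $J$. An atom in $J$ would give $P$ a strictly concave kink at a minimum, so there is none.

If $\mu(J)>0$, then $h_\mu>0$ by \eqref{eq:pos}. On a gap between two support points in $J$, the function $P$ would then be strictly convex and equal to $1$ at both ends. This contradicts $P\ge1$. So the support in $J$ is an interval, whose interior we call $I_J$. On $I_J$, \eqref{eq:second} reads $\kappa\mu=h_\mu\,d\xi$, which is \eqref{eq:fred}. If $J$ is not singular, $\psi$ is continuous and positive on the closure of $I_J$.

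\medskip\emph{Step 5: proof of (ii).}
Let $\omega$ be the difference of two such measures. It is concentrated on the intervals $I_J$, and $P_\omega=0$ there. In type C, $\int_{p\le r}p\widehat D\,d\omega=0$ for $r\in I_J$, so $\omega$ vanishes on $I_J$. In types A and B, \eqref{eq:second} shows that $\omega$ has a density satisfying the linear equation \eqref{eq:fred} with $\omega$ in place of $\mu$.

On the singular piece, differentiate $\int pD_r\,d\omega=0$ in $r$. By \eqref{eq:chord},
\[
\int_r^bD_r(p)^2\,p(b-p)\,d\omega(p)=0,\qquad r\in I_J.
\]
Let $G(r)=\int_r^bp(b-p)\,d\omega(p)$, which vanishes to the right of $I_J$. Integration by parts gives $D_r(r)^2G(r)=-\int_r^bG\,d(D_r^2)$. The function $D_r$ is non-increasing, and $D_r(b)\ge q$, where $q>0$ is the lower bound on the rate at $b$. Hence $|G(r)|\le(1-q^2)\sup_{I_J}|G|$. So $G=0$, and $\omega$ vanishes on this piece too.

On the closures of the remaining intervals, $\omega$ has a continuous density $\eta$. Let $\theta=\max|\eta|/\psi$, attained at $r_0$. Replacing $\omega$ by $-\omega$ if necessary, assume that $\eta(r_0)=\theta\psi(r_0)$. The measure $\theta\mu-\omega$ is nonnegative, and \eqref{eq:fred} gives
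\[
\int K_{\xi\xi}(p,r_0)\,d(\theta\mu-\omega)(p)=0.
\]
By \eqref{eq:pos}, $\eta=\theta\psi$ on all these intervals. If $\theta>0$, then $P_\omega>0$ on them, a contradiction. Hence $\omega=0$.

\medskip\emph{Step 6: proof of (iii).}
Since $\mu(\{p_k\})$ is maximal, $\mu$ gives no mass to the set of prices $p\ne p_k$ with $\xi(p)\le R_0$. With exact data, this set contains all other data prices. It contains $x_0$ and $x_1$ when they are not data prices, because $\xi$ is continuous on segments. It also contains all prices outside $[p_{k-1},p_{k+1}]$. Indeed, for feasible $D$ the convex function $1/D(p)-p/R_0$ vanishes at $p_k$ and is nonnegative at the neighboring data prices where $D>0$, hence also beyond them.

So only four pieces can carry mass. The only possible atoms are $p_k$ and the breakpoint between types A and B in each of the two adjacent segments. It remains to show that every non-empty $I_J$ reaches the end of $J$ at which $\xi$ is largest. For type C this is Step 2. We treat type A; type B is symmetric.

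Suppose that $I_J=(a,a')$ with $a'<y$. Then $\mu((a',w))>0$, since otherwise $P$ is proportional to $1/\xi$ on $[a',y)$ and falls below $1$. So $y<w$. As $\xi(y)>R_0$, the point $y$ is the breakpoint between $J$ and a piece $J'$ of type B.

On $(a',y)$ the function $P$ is strictly convex in $\xi$, and $P\ge1=P(a')$. Hence $P(y)>1$ and $P'(y-)>0$, where derivatives are now taken in $r$. By \eqref{eq:slack}, $\mu$ has no mass near $y$. Thus $I_{J'}$ is non-empty and does not reach $y$, and the same convexity argument gives $P'(y+)<0$.

Let $z_{r,s}$ be the piecewise linear interpolation of the points $(p_i,1/q_i)$ with $q_i>0$ and the point $(r,s)$. For $r$ near $y$ we have $P(r)=\Phi(r,u(r))$, where
\[
\Phi(r,s)=\int_{p\le b}\frac{p\,s}{r\,z_{r,s}(p)}\,d\mu(p).
\]
The function $\Phi$ is smooth near $(y,u(y))$, because $\mu$ has no mass near $y$. It is non-decreasing in $s$, because $z_{r,s}(p)$ is affine in $s$ with nonnegative coefficients. Since $u$ is convex on the segment, $P'(y-)\le P'(y+)$. This is a contradiction.

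Each of the four intervals therefore has only one free endpoint, and (iii) follows from (ii).
\end{proof}

\section{Proofs for Section~\ref{sec:lp}}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Let $\theta=(x_1/x_0)^{1/M}\le(\ub/R_0)^{1/M}$. Rounding a price down to the grid loses at most a factor $\theta$ of its revenue. So the finite game has value at least $V/\theta$. If $a$ is the grid point obtained by rounding $r\in X$ down, then \eqref{eq:dom} gives $P_\Psi(r)\ge P_\Psi(a)/\theta$. Now apply Theorem~\ref{thm:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Constants $c,C>0$ depend only on $\Ii$ and $\rho$. On each piece, $\xi$ is bounded away from zero and extends smoothly to the endpoints. The kernel $K$ is bounded on the relevant part of $X^2$, so $\lambda_n\le C$. Every cell $(a,a')$ of type A or B satisfies
\begin{equation}\label{eq:mesh}
(a'-a)^2\le C(b-a)/n^2 .
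\end{equation}

\emph{Step 1: the worst case of $\Psi_n$.}
Let $W(r)=\int pD_r\,d\Psi_n$ and $\sigma=W-\lambda_n\xi$. We show that $\sigma\ge-Cn^{-2}$ on every cell $(a,a')$. By Theorem~\ref{thm:red}, this gives the first inequality.

In type C, $W$ is affine on the cell, by the choice of the density. The limits of $\sigma$ at both ends are nonnegative and $|\sigma''|\le C$, which suffices.

If $a'=b$, then $b-a\le Cn^{-2}$, and \eqref{eq:dom} gives $P_{\Psi_n}(r)\ge(a/r)\lambda_n$ on the cell.

Every other cell has type A or B with $a'<b$. By Lemma~\ref{lem:pieces}, $\sigma$ is continuous on $[a,a']$. It is nonnegative at both ends, and it is smooth inside because $\Psi_n$ has no mass there. If the piece does not end at $b$, then $\Delta=0$ or $w\notin[x,y]$. So $|\sigma''|\le C$ by \eqref{eq:chord}, which again suffices.

Suppose finally that the piece ends at $b$, so that $w=b$. Put $m=\int_{[a',b)}(b-p)\,d\Psi_n$. On $[0,H(b)]$, the first two derivatives of $\phi^{-1}$ are bounded, and the first is negative and bounded away from zero. Differentiating \eqref{eq:chord} therefore gives
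\[
W'(r)\ge\frac{c\,\Delta m}{(b-r)^2},\qquad|W''(r)|\le\frac{C\,\Delta m}{(b-r)^3}.
\]
On this cell $b-r$ varies by a factor of at most $4$. If $\sigma$ takes a negative value, it has an interior minimizer $r^*$, where $W'(r^*)=\lambda_n\xi'(r^*)\le C$. Thus $\Delta m\le C(b-a)^2$, and $|\sigma''|\le C/(b-a)$ on the cell. Taylor's formula at $r^*$ and \eqref{eq:mesh} give $\sigma(r^*)\ge\sigma(a)-Cn^{-2}\ge-Cn^{-2}$.

\medskip\emph{Step 2: the bound $\lambda_n\ge V-Cn^{-2}$.}
We turn a maximin mechanism $\Psi$ on $X$ into a mixture allowed in \eqref{eq:lp}. Call the curves $D_a$ at the nodes, and their one-sided limits that appear in \eqref{eq:lp}, the \emph{test curves}. Atoms of $\Psi$ at breakpoints stay where they are.

In a cell $(a,a')$ of type A or B, move the mass to the endpoints, preserving its mean. For a test curve $D$, the function $\phi(D)$ is affine on $[a,a']$, so $D$ is convex there because $\rho\le1$. By \eqref{eq:slope},
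\[
(pD(p))''\ge2D'(p)\ge-C/(b-a).
\]
By \eqref{eq:mesh}, the revenue against $D$ falls by at most $Cn^{-2}$ per unit of mass moved.

Now take a piece $J=(x,y)$ of type C, with nodes $a_j=x+jh$. Values of $\xi$ at $x$ and $y$ will mean limits from inside $J$. Let
\[
A=\int_{p\le x}p\widehat D\,d\Psi,\qquad G(r)=\int_{(x,r]}\xi\,d\Psi,\qquad\text{so that }A+G\ge V\xi\text{ on }J.
\]
Let $g_j$ be the mean of $G$ over $E_j=J\cap(a_j-h/2,a_j+h/2)$. Raise $g_n$ to $V\xi(y)-A$ if it is smaller; this changes it by at most $Ch$. Then
\begin{equation}\label{eq:nodes}
0\le g_0\le\dots\le g_n\le G(y-),\qquad A+g_j\ge V\xi(a_j)-Ch^2\quad\text{for all }j.
\end{equation}
For $j=0$ this uses $A\ge V\xi(x)$. For $0<j<n$ it uses the symmetry of $E_j$ and $|\xi''|\le C$.

Let $\widetilde G$ interpolate the points $(a_j,g_j)$ linearly. Replace $\Psi$ on $J$ by the density $\widetilde G'/\xi$, an atom $g_0/\xi(x)$ at $x$, and an atom $(G(y-)-g_n)/\xi(y)$ at $y$. Integration by parts shows that, for $F\in C^2[x,y]$, this changes the integral of $F$ by
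\[
-\int_J(F/\xi)'\,(\widetilde G-G)\,dp .
\]

We claim that this is $O(h^2)$. The adjustment of $g_n$ contributes $O(h^2)$, since it changes $\widetilde G$ by $O(h)$ on one cell. So we may ignore it. Let $\overline G$ be the step function equal to $g_j$ on $E_j$. Then $\overline G-G$ has mean zero on each $E_j$, and $\widetilde G-\overline G$ has mean zero on each cell. On each such interval the difference is bounded by the increment of a monotone function, $G$ or $\widetilde G$. These increments sum to at most $2G(y-)$. Since $(F/\xi)'$ is Lipschitz, the claim follows.

Taking $F=1$ shows that the total mass changes by $O(n^{-2})$. A test curve falls under one of three cases.
\begin{itemize}
\item It vanishes on $J$. Then the replacement can only add revenue.
\item It belongs to a node in $J$ or to a limit from inside $J$. Then the contribution $G$ is replaced by some $g_j$, and \eqref{eq:nodes} applies.
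\item It belongs to the node $y$, or to a later piece or breakpoint. Then it is smooth and positive on $[x,y]$. Its restriction to $[x,y]$ is one of finitely many functions that do not depend on $n$. So its revenue changes by $O(n^{-2})$.
\end{itemize}
Summing over the pieces and renormalizing gives a feasible point of \eqref{eq:lp} with $\lambda\ge V-Cn^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here $R_0=1$ and $b=300$. By \eqref{eq:env}, $1/U(r)=\max\{1,\,10r-999\}$ on $[1,200]$. Hence $X=[1,111]$ and $\Bb=\{1,100,111\}$. The piece $(1,100)$ has type A with $w=200$, and the piece $(100,111)$ has type B with $w=1$. The kernel $K$ is continuous on $X^2$.

\emph{Step 1: the optimal policy has a density.}
We have $K(p,r)\ge p/r$ for $p\le r$. So a unit atom at $1$ together with the density $1/p$ on $X$ is feasible in \eqref{eq:cover}. Therefore $V\ge1/(1+\ln111)>1/10$.

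On the other hand, $1/D_{10}(p)=1+1000(p-10)/190$ for $p\in[10,200]$, which gives $K(p,10)\le1/10$ for all $p\in\Bb$. Thus the solution $\mu$ of Theorem~\ref{thm:reg} is not concentrated on $\Bb$. Fix a non-degenerate compact interval $I$ inside a non-empty $I_J$.

\emph{Step 2: Nature's strategy has a density.}
By the minimax theorem, there is a probability measure $\nu$ on $X$ such that $Q(p)=\int K(p,r)\,d\nu(r)$ is at most $V$ on $X$. The function $Q$ is continuous and equals $V$ on the support of $\mu$, so $Q=V$ on $I$.

We have $V<1$, because $K(p,1)<1$ for $p>1$ and $K(1,100)<1$. Since $K(\cdot,111)\equiv1$, it follows that $\nu([1,111-\epsilon])>0$ for some $\epsilon>0$.

Put $t=1/p$. On each side of $r$, write $1/D_r(p)=\alpha_0+\beta_0p$, so that
\[
K_{tt}=\frac{2\alpha_0^2}{\xi(r)(\alpha_0t+\beta_0)^3}\ge0 .
\]
For $r\le100$, the intercepts $\alpha_0$ are $1$ and $1-1000r/(200-r)$. For $r>100$, they are $1-10(r-100)/(r-1)$ and $-999$. All are bounded away from zero when $r\le111-\epsilon$. The jump of $K_t$ at $p=r$ is bounded. Hence $0=Q''\ge c\,dt-C\nu$ on the interior of $I$, for some $c,C>0$. Changing coordinates, $\nu\ge c_0\,d\xi$ there, with $c_0>0$.

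\emph{Step 3: finite menus.}
Let $\Psi$ have at most $M$ atoms. We may move those outside $X$ to the price $1$. Let $v=\min_XP_\Psi$ be its worst-case ratio. Then
\[
V\ge\int Q\,d\Psi=\int P_\Psi\,d\nu\ge v+c_0\int_I(P_\Psi-v)\,d\xi .
\]
Both pieces have $w>0$ and are not singular. By Step 3 of the proof of Theorem~\ref{thm:reg} and compactness, $K_{\xi\xi}(p,r)\ge c_1>0$ for all $p\in X$ and $r\in I\setminus\{p\}$.

The atoms of $\Psi$ cut $I$ into at most $M+1$ intervals. On each of them $P_\Psi-v$ is nonnegative and has second derivative at least $c_1$. On an interval of $\xi$-length $l$, such a function has integral at least $c_1l^3/24$. Summing over the intervals and using the convexity of $l^3$, we obtain
\[
V-v\ge\frac{c_0c_1|\xi(I)|^3}{24(M+1)^2}.\qedhere
\]
\end{proof}

\section{Proof for Section~\ref{sec:noise}}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
By Hoeffding's inequality, all the intervals contain the true rates with probability at least $1-\delta$. On this event $\Cc(\Ii)\subset\Cc(\widetilde\Ii)$, which gives the first inequality. With $\eta=4\varepsilon/q_N\le1$, the endpoints of the intervals satisfy
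\[
q_i/(1+\eta)\le\ql_i\le q_i\le\qh_i\le(1+\eta)q_i .
\]
We mark the objects built from $\widetilde\Ii$ with a tilde.

We first show that $\widetilde U\le e^{C\eta}U$. This is immediate at the data prices, and everywhere when $\Cc=\Gg$. For $\Cc_\rho$, each line in \eqref{eq:env} moves by at most $C\eta$ on $[\lb,\ub]$, so $u-\widetilde u\le C\eta$. Since $\rho\le0$, the function $\ln\phi^{-1}$ is $1$-Lipschitz on $[0,\infty)$, and the claim follows.

Next, the curve $\min\{1,(1+\eta)\widetilde D_r\}$ lies in $\Cc$. It is at least $q_i$ at each $p_i$ and at least $U(r)$ at $r$. It is therefore at least $D_r$ everywhere. Hence $\widetilde K\ge e^{-C\eta}K/(1+\eta)$, and Theorem~\ref{thm:red}(iii) gives $\widetilde V\ge e^{-C\eta}V/(1+\eta)$. This proves the second inequality, after enlarging $C$.
\end{proof}

\end{document}
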